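\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oG}{\overline{\Gamma}}

\title{Cospectral Regular Graphs with and without Factors via Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We show that, for every $k \geq 3$, a $k$-regular graph with a Hamiltonian
  cycle and a $1$-factorization can be cospectral with a graph in which every
  matching misses a constant fraction of the vertices. In particular, the
  spectrum of a cubic or quartic graph does not determine whether it has a
  perfect matching. These are the two cases of a problem of Haemers which
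  Bl\'azsik, Cummings, and Haemers left open. We also show that every connected
  graph of maximum degree at most $k$ which is not $k$-regular occurs as an
  induced subgraph in a cospectral mate of a $k$-connected $k$-regular graph.
  This settles the same problem for $r$-factors for all $k$ and $r$. Both results
  come from combining an exchange of cells with a Fourier transform.
\end{abstract}

\section{Introduction}

Graphs are called \textit{cospectral} if their adjacency matrices have the same
eigenvalues with the same multiplicities. A cospectral mate of a connected
$k$-regular graph is again connected and $k$-regular. Eigenvalues also give
sufficient conditions for a regular graph to have a perfect matching
\cite{BH,CGH}, and Haemers asked whether the spectrum of a regular graph decides
this property. For $k \leq 2$ it does, as the spectrum determines the graph.
Bl\'azsik, Cummings, and Haemers \cite{BCH} used Godsil--McKay switching
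\cite{GM} to show that it does not for $k \geq 5$. They left $k=3$ and $k=4$
open, and the cubic case is raised again in \cite{H26}.

Several related properties have been treated one at a time. Haemers \cite{H20}
constructed cospectral regular graphs with different connectivity. Cospectral
pairs with exactly one Hamiltonian member were given by Filar, Gupta, and Lucas
\cite{FGL} for $k=3$ and by Etesami and Haemers \cite{EH} for $k \geq 6$; see
also \cite{LWYL}. Yan and Wang \cite{YW} found cospectral cubic graphs with
different chromatic index, and Haemers \cite{H26} obtained infinitely many such
pairs.

We show that these properties can fail to be spectral by a wide margin, and in
every degree. An \textit{$r$-factor} is a spanning $r$-regular subgraph, and a
\textit{$1$-factorization} is a partition of the edges into perfect matchings.

\begin{theorem}\label{thm:ham}
  Let $k \geq 3$ and $m \geq 2$. There are cospectral connected $k$-regular
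  graphs $\Gamma$ and $\oG$, of order $120m$ if $k=3$ and of order $120(2k-1)m$
  otherwise, such that
  \begin{enumerate}
    \item $\Gamma$ has a Hamiltonian cycle and a $1$-factorization, and
    \item every matching of $\oG$ misses at least $2m-2$ vertices.
  \end{enumerate}
\end{theorem}

The second result says that no local obstruction to high connectivity has to
show in the spectrum.

\begin{theorem}\label{thm:universal}
  Let $k \geq 3$, and let $F$ be a connected graph of maximum degree at most $k$
  which is not $k$-regular. There are infinitely many pairs of cospectral
  connected $k$-regular graphs $\Gamma$ and $\oG$ of even order such that
  \begin{enumerate}
    \item $\Gamma$ is $k$-connected, and
    \item $\oG$ contains $F$ as an induced subgraph.
  \end{enumerate}
\end{theorem}

Thus cospectral $k$-regular graphs can have connectivity $k$ and $1$. We also
deduce that, among connected $k$-regular graphs of even order, the spectrum
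decides the existence of an $r$-factor only when all of these graphs have one.

Our switching resembles that of Wang, Qiu, and Hu \cite{WQH}, in the form
which Ihringer and Munemasa \cite{IM} applied to finite geometries. The latter conjugates
the adjacency matrix by the reflection which exchanges the characteristic vectors
of two cells $C_1$ and $C_2$ of equal size. Vectors with sum zero on both cells
stay fixed. In both switchings the cells are permuted on
the cell-constant vectors alone, independently of what happens on their
orthogonal complement. We exchange many pairs of cells at once, and apply a
Fourier transform on the complement.

Our ingredients are classical. The Fourier transform is the usual
intertwiner between two models of a representation of the Heisenberg group, a
group which Brooks, Gornet, and Gustafson \cite{BGG} used to construct
isospectral surfaces. Our pairs can also be viewed as instances of Sunada's
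method \cite{Sunada}. Most of the work lies in choosing the graphs to be switched.

\section{Switching in Covers}\label{sec:switch}

Graphs are simple, while multigraphs may have parallel edges but no loops. Each
edge gives two opposite \textit{arcs}. Let $B$ be a multigraph with vertex set
$V$, and let $p$ be a prime. A \textit{voltage} on $B$ is a map $\sigma$ from the
arcs to $\FF_p$ which changes sign when an arc is reversed. The \textit{cover}
$B^\sigma$ has vertex set $V \times \FF_p$, and every arc $e$ from $u$ to $v$
lifts to the arcs from $(u,x)$ to $(v,x+\sigma(e))$.

\begin{definition}
  Three voltages $a,b,c$ on $B$ form a \textit{switching triple} if
  $a(e)b(e)=0$ for all arcs $e$, and $B$ has an automorphism $\tau$ with
  $b(e)=a(\tau e)$ for all arcs $e$.
\end{definition}

Given a switching triple, we define multigraphs $\Gamma$ and $\oG$ on
$V \times \FF_p^2$. An arc $e$ from $u$ to $v$ lifts to the arcs
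\begin{align}
  (u,x,z) &\to (v,\ x+a(e),\ z+c(e)+b(e)x) && \text{in } \Gamma, \label{eq:G}\\
  (u,y,z) &\to (v,\ y+b(e),\ z+c(e)-a(e)y) && \text{in } \oG. \label{eq:oG}
\end{align}
As $a(e)b(e)=0$, opposite arcs lift to opposite arcs. If $B$ is $k$-regular or
simple, then so are $\Gamma$ and $\oG$. For $\xi \in \FF_p^2$ we call
$V \times \{\xi\}$ the \textit{sheet} $\xi$.

\begin{theorem}\label{thm:switch}
  The multigraphs $\Gamma$ and $\oG$ are cospectral.
\end{theorem}
\begin{proof}
  For an additive character $\psi$ of $\FF_p$, let $W_\psi$ consist of the complex
  functions of the form $(u,x,z) \mapsto f(u,x)\psi(z)$. The space of all
  functions is the direct sum of the $W_\psi$. The adjacency matrices $A$ and
  $\overline{A}$ preserve $W_\psi$, and they act on it by
  \begin{align*}
    (Af)(u,x) &= \sum_{e\colon u \to v} \psi\big(c(e)+b(e)x\big)\, f(v,x+a(e)),\\
    (\overline{A}f)(u,y) &= \sum_{e\colon u \to v} \psi\big(c(e)-a(e)y\big)\, f(v,y+b(e)).
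  \end{align*}
  It suffices to find an invertible map $Q$ on each $W_\psi$ with
  $QA=\overline{A}Q$.

  If $\psi$ is trivial, put $(Qf)(u,y)=f(\tau u,y)$. Then
  \[
    (\overline{A}Qf)(u,y) = \sum_{e\colon u \to v} f(\tau v, y+a(\tau e))
    = (Af)(\tau u,y) = (QAf)(u,y).
  \]

  If $\psi$ is non-trivial, put $(Qf)(u,y)=\sum_x \psi(xy)f(u,x)$. This is a
  Fourier transform, so it is invertible. Substituting $x'=x+a(e)$ and using
  $a(e)b(e)=0$, we obtain
  \begin{align*}
    (QAf)(u,y)
    &= \sum_{e\colon u \to v} \sum_{x'} \psi\big(c(e)+(x'-a(e))(y+b(e))\big) f(v,x')\\
    &= \sum_{e\colon u \to v} \psi\big(c(e)-a(e)y\big)\,(Qf)(v,y+b(e))
     = (\overline{A}Qf)(u,y). \qedhere
  \end{align*}
\end{proof}

In our applications $\tau$ is an involution without fixed vertices. Consider the
cells $C_{u,x}=\{(u,x,z): z \in \FF_p\}$. For trivial $\psi$, the space $W_\psi$
consists of the cell-constant vectors, and $Q$ acts on it as the product of the
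Wang--Qiu--Hu reflections of the pairs $\{C_{u,x},C_{\tau u,x}\}$.

\section{Connectivity}\label{sec:conn}

In this section we prove Theorem~\ref{thm:universal}. Let $G$ be a connected
$k$-regular graph on $n$ vertices, where $k \geq 3$, and fix an orientation of its
edges. The \textit{vector} of a closed walk $W$ records, for each edge, the number
of forward traversals minus the number of backward traversals. For a voltage
$\sigma$, let $\sigma(W)$ be the sum of $\sigma$ over the arcs of $W$. We call
$\sigma$ \textit{generic} if any two closed walks $W,W'$ of length at most $n+1$
with $\sigma(W)=\sigma(W')=0$ have linearly dependent vectors over $\mathbb{Q}$.

\begin{lemma}\label{lem:generic}
  For every sufficiently large prime $p$ there are voltages $s,t$ on $G$ such
  that $t$ and all $s+xt$ with $x \in \FF_p$ are generic.
\end{lemma}
\begin{proof}
  There are finitely many pairs $W,W'$ of closed walks of length at most $n+1$
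  with independent vectors. For large $p$, their vectors stay independent modulo
  $p$. Choose $s$ and $t$ independently and uniformly at random. For each such
  pair, the matrix
  \[
    \begin{pmatrix} s(W) & s(W') \\ t(W) & t(W') \end{pmatrix}
  \]
  is uniformly distributed, so it is singular with probability at most $2/p$.
  Hence, for large $p$, some choice makes all these matrices non-singular. Then no
  non-trivial combination of $s$ and $t$ vanishes on both $W$ and $W'$.
\end{proof}

We recall the notion of an atom, due to Mader and Watkins. Consider a connected
non-complete graph with vertex connectivity $\kappa$, and write $N(S)$ for the set
of vertices outside $S$ with a neighbor in $S$. An \textit{atom} is a non-empty
set $S$ of minimum size subject to $|N(S)|=\kappa$ and $S \cup N(S)$ not being the
whole vertex set. An atom induces a connected subgraph, and distinct atoms are
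disjoint \cite[Section 3.4]{GR}.

\begin{lemma}\label{lem:cover}
  If $p \geq k$ and $\sigma$ is generic, then $G^\sigma$ is $k$-connected.
\end{lemma}
\begin{proof}
  The graph $G$ has two distinct cycles. Their vectors are independent, so
  $\sigma$ is non-zero on one of them. As $p$ is prime, $G^\sigma$ is connected.
  It is not complete. Let $S$ be an atom. We have to show that $|N(S)| \geq k$.

  The shifts $(u,x) \mapsto (u,x+j)$ are automorphisms. Suppose that $S$ contains
  two vertices of a fibre $\{u\} \times \FF_p$. Then the image of $S$ under a
  non-trivial shift meets $S$, and so equals $S$. Hence $N(S)$ is a union of
  fibres, and $|N(S)| \geq p \geq k$.

  So we may assume that the projection to $G$ is injective on $S$. Let $T$ be a
  spanning tree of the subgraph induced on $S$, and let $T'$ be its image in $G$.
  At a given vertex, an edge of $G$ has at most one lift. Therefore an edge which
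  has an end in $S$ and is not in $T$ projects to an edge outside $T'$.

  A \textit{defect} is either a single edge inside $S$ which is not in $T$, or a
  pair of edges from $S$ to the same vertex of $N(S)$. The two edges of such a
  pair have distinct images in $G$. Together with a path in $T$, a defect forms a
  cycle of length at most $n+1$. This cycle projects to a closed walk $W$ with
  $\sigma(W)=0$. Outside $T'$, the support of the vector of $W$ is exactly the
  image of the defect. As $\sigma$ is generic, all defects have the same image.

  Suppose that some defect is a single edge. Then it is the only defect and
  $|S| \geq 3$. Exactly $|S|$ edges lie inside $S$, and the edges leaving $S$ have
  distinct ends in $N(S)$. Thus
  \[
    |N(S)| = (k-2)|S| \geq 3(k-2) \geq k.
  \]

  Otherwise $S$ induces a tree, and $(k-2)|S|+2$ edges leave $S$. If there are
  $\delta$ defects, then
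  \begin{equation}\label{eq:defects}
    |N(S)| \geq (k-2)|S|+2-\delta.
  \end{equation}
  This is at least $k$ if $\delta=0$. Let $\delta>0$, so that $|S| \geq 2$, and let
  $\{e,e'\}$ be the common image of the defects. A defect is determined by its
  lift of $e$. At most two lifts of $e$ meet $S$, and two do so only if both ends
  of $e$ lie in $T'$. In that case $|S| \geq 3$, since $e \notin T'$ and $G$ is
  simple. Hence either $\delta=1$ and $|S| \geq 2$, or $\delta=2$ and
  $|S| \geq 3$. By \eqref{eq:defects}, we obtain $|N(S)| \geq 2k-3$ or
  $|N(S)| \geq 3k-6$, respectively. Both numbers are at least $k$.
\end{proof}

Now let $F$ be as in Theorem~\ref{thm:universal}. Attach a path with $2k$ new
vertices to a vertex of $F$ of degree less than $k$. As long as the graph is not
$k$-regular, take two copies of it and join the two copies of each vertex of
degree less than $k$. This ends with a connected $k$-regular graph $G$ in which
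$F$ is an induced subgraph. The path provides pairwise disjoint edges
$e_1,\dots,e_k$ of $G$ with no end in $F$. Choose $p \geq k$ and $s,t$ as in
Lemma~\ref{lem:generic}.

Take two copies $G_1$ and $G_2$ of $G$, whose vertices we call \textit{old}.
Subdivide $e_i$ by two new vertices $2i-1,2i$ in $G_1$, and correspondingly by
$2k+2i-1,2k+2i$ in $G_2$. The values of $s$ and $t$ on $e_i$ are moved to the
first of its three segments, and are zero on the other two. Identify the new
vertices with $\ZZ_{4k}$. Add edges between them so that they induce the circulant
graph $L$ with differences $\pm 1,\dots,\pm\lfloor (k-1)/2 \rfloor$, and also $2k$
if $k$ is even. Then $L$ is connected and $(k-1)$-regular, so the resulting graph
$B$ is $k$-regular. Each vertex of $L$ has exactly one old neighbor, and each old
vertex has at most one neighbor in $L$.

Set
\[
  (a,b,c)=
  \begin{cases}
    (t,0,0) & \text{on the subdivided } G_1,\\
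    (0,t,s) & \text{on the subdivided } G_2,\\
    (0,0,0) & \text{on } L.
  \end{cases}
\]
This is a switching triple, where $\tau$ exchanges $G_1$ with $G_2$ and adds $2k$
on $L$.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
  The graphs $\Gamma$ and $\oG$ are $k$-regular of even order $p^2(2n+4k)$, and
  they are cospectral by Theorem~\ref{thm:switch}. By \eqref{eq:oG}, the lifts of
  arcs of $G_1$ do not leave the sheet $(0,0)$ of $\oG$. Hence this sheet contains
  an induced copy of $F$.

  Next we show that $\Gamma$ is $k$-connected. For $z \in \FF_p$, let $R_z$ be the
  set of all $(u,x,z)$ with $u$ an old vertex of $G_1$ and $x \in \FF_p$. For
  $x \in \FF_p$, let $K_x$ be the set of all $(u,x,z)$ with $u$ an old vertex of
  $G_2$ and $z \in \FF_p$. By \eqref{eq:G}, the set $R_z$ consists of the branch
  vertices of a subdivision of $G^t$ in $\Gamma$, and $K_x$ consists of those of a
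  subdivision of $G^{s+xt}$. The remaining vertices form $p^2$ copies $L_{x,z}$ of
  $L$, one in each sheet.

  Let $X$ be a set of fewer than $k$ vertices. By Lemma~\ref{lem:cover} and
  Menger's theorem, each of the sets $R_z \setminus X$ and $K_x \setminus X$ lies in
  one component of $\Gamma-X$. For every $(x,z)$ there is a path from $R_z$ to
  $K_x$ with its interior in $L_{x,z}$. These $p^2$ paths are pairwise disjoint, so
  fewer than $p$ of them meet $X$. The complete bipartite graph $K_{p,p}$ is
  $p$-edge-connected. Therefore all old vertices outside $X$ lie in one component.

  Any other component $S$ of $\Gamma-X$ lies in some $L_{x,z}$. Then $N(S)$
  contains $|S|$ old vertices and at least $(k-1)-(|S|-1)$ vertices of $L_{x,z}$.
  Thus $|N(S)| \geq k$, which contradicts $N(S) \subseteq X$.

  Hence $\Gamma$ is $k$-connected, and its cospectral mate $\oG$ is connected.
  Varying $p$ gives infinitely many pairs.
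\end{proof}

\section{Regular Factors}\label{sec:factors}

Let $k$ be even, and consider a connected $k$-regular graph of even order. It has
an $r$-factor for every even $r \leq k$ by Petersen's $2$-factor theorem. It also
has a $(k/2)$-factor, formed by every second edge of an Euler tour. These turn out
to be the only factors of degree $0<r<k$ whose existence is always shared by
cospectral mates.

We use the following special case of a theorem of Gallai \cite{Gallai} (see also
\cite{BSW}): a $k$-edge-connected $k$-regular graph of even order has an
$r$-factor for every $0<r<k$.

\begin{corollary}\label{cor:factors}
  For every $k \geq 3$ there are cospectral connected $k$-regular graphs $\Gamma$
  and $\oG$ of even order with the following properties.
  \begin{enumerate}
    \item $\Gamma$ is $k$-connected and has an $r$-factor for every $0<r<k$.
    \item $\oG$ has a cut vertex. It has an $r$-factor with $0<r<k$ only if $k$ is
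    even and either $r$ is even or $r=k/2$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  We apply Theorem~\ref{thm:universal}. The first property follows from Gallai's
  theorem, so it remains to choose $F$. Note that the edges outside an $r$-factor
  form a $(k-r)$-factor.

  Let $k$ be odd. Let $H$ be the complement of the disjoint union of a path on
  three vertices and $(k-1)/2$ edges. One vertex of $H$ has degree $k-1$, and all
  others have degree $k$. Let $F$ consist of $k-1$ copies of $H$ and a vertex $o$
  joined to the vertex of degree $k-1$ in each copy. Only one edge of $\oG$ leaves
  $F$, and it does so at $o$. Hence all $k$ edges at $o$ are bridges. A factor of
  even degree is a union of cycles and contains no bridge. As one of $r$ and $k-r$
  is even, $\oG$ has no $r$-factor with $0<r<k$.

  Let $k$ be even, and let $H$ be $K_{k+1}$ with one edge removed. Take a star with
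  center $o$ and leaves $o_1,\dots,o_k$. For each $i$, add $k/2-1$ copies of $H$
  and join $o_i$ to both vertices of degree $k-1$ in each of them. This is $F$, and
  each $o_i$ is a cut vertex of $\oG$. Suppose that $\oG$ has an $r$-factor with $r$
  odd and $r \neq k/2$. We may assume that $r<k/2$. As $H$ has odd order, some edge
  of the factor leaves each copy of $H$. This accounts for at least
  $k/2-1 \geq r$ edges of the factor at each $o_i$. So the factor has no edge at
  $o$, a contradiction.
\end{proof}

\section{Hamiltonian Cycles and $1$-Factorizations}\label{sec:ham}

In this section we prove Theorem~\ref{thm:ham}. Throughout, $p=2$, so voltages are
functions on edges. We first construct multigraphs of degrees $3$, $4$, and $5$.

A \textit{block} has vertices $0,1,2,3,4$ and is attached to one further vertex
$\rho$, its \textit{root}. We use the following three lists of edges:
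\begin{align*}
  E_0 &:\ \rho 0,\ 01,\ 02,\ 14,\ 23,\ 34,\ 13^t,\ 24^s,\\
  E_1 &:\ \rho 0,\ 14,\ 23,\\
  E_2 &:\ 02,\ 02,\ 14,\ 13^t,\ 34^s.
\end{align*}
The superscripts define voltages $s$ and $t$: each of them is $1$ on the edges
marked with its name and $0$ elsewhere. The edges of a block are given by one of
\[
  E_0, \qquad E_0+E_1, \qquad E_0+2E_1, \qquad E_0+E_2,
\]
where repeated edges become parallel. The five vertices then have common degree
$d=3,4,5,5$, and the root is joined to $0$ by $\omega=1,2,3,1$ edges, respectively.

Let $D$ be a block without its root. In a cover $D^\sigma$ we write $j$ and $j'$
for $(j,0)$ and $(j,1)$.

\begin{lemma}\label{lem:block}
  Let $\sigma \in \{t,s,s+t\}$. Then $D^\sigma$ has a Hamiltonian path from $0$ to
  $0'$. After adding $\omega$ parallel edges $00'$, it has a $1$-factorization.
\end{lemma}
\begin{proof}
  The following Hamiltonian paths use only lifts of $E_0$:
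  \begin{align*}
    \sigma=t: &\quad 0,1,4,2,3,1',4',3',2',0',\\
    \sigma=s: &\quad 0,2,3,1,4,2',3',4',1',0',\\
    \sigma=s+t: &\quad 0,1,4,2',3',4',2,3,1',0'.
  \end{align*}
  Regard each added edge $00'$ as the lift of one edge $\rho 0$. Then $E_0$ lifts
  to a Hamiltonian cubic graph. The two classes of alternate edges of the
  Hamiltonian cycle, and its chords, form a $1$-factorization. Each copy of $E_1$
  lifts to one more perfect matching.

  It remains to treat $E_2$. For $\sigma \in \{s,t\}$ it lifts to a hexagon and two
  double edges, so to two perfect matchings. For $\sigma=s+t$, one of the three
  perfect matchings above is $\{01,\,42',\,3'4',\,23,\,1'0'\}$. Its union with the
  lift of $E_2$ is cubic and has the Hamiltonian cycle
  \[
    0,1,3',4,2',0',1',4',3,2,0.
  \]
  Hence this union splits into three perfect matchings.
\end{proof}

Let $m \geq 2$ and $d \in \{3,4,5\}$. We define a $d$-regular multigraph $B_d$ on
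$30m$ vertices. For each $i \in \ZZ_{2m}$, take five vertices
$u_i,v_i,f_i,g_i,h_i$, a block with root $u_i$, and a block with root $v_i$. The
block at $u_i$ has the edges $E_0+(d-3)E_1$. The block at $v_i$ has the edges
$E_0$, $E_0+E_1$, or $E_0+E_2$ for $d=3,4,5$, respectively.

The next table lists all edges which are not inside a block, together with a
proper coloring of them. Here $\rho\ast$ stands for one of the edges, already
defined, from a root $\rho$ to its block.
\[
  \begin{array}{l|l}
    \text{color} & \text{edges}\\ \hline
    1 & u_if_i,\quad g_ih_i,\quad v_i\ast\\
    2 & g_iu_{i+1},\quad f_ih_i,\quad v_i\ast \text{ if } d=4,\quad
        v_iv_{i+m} \text{ if } d \neq 4\\
    \text{each of } 3,\dots,d & f_ig_i,\quad h_iv_i,\quad u_i\ast
  \end{array}
\]
For $d \neq 4$, each pair $\{v_i,v_{i+m}\}$ receives just one edge. Set
\[
  (a,b,c)=
  \begin{cases}
    (t,0,0) & \text{in the blocks at } u_1,\dots,u_m \text{ and } v_1,\dots,v_{m-1},\\
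    (t,0,t) & \text{in the block at } v_m,\\
    (0,t,s) & \text{in the blocks at } u_i \text{ and } v_i \text{ for } m<i\leq 2m,\\
    (0,0,0) & \text{on all other edges.}
  \end{cases}
\]
This is a switching triple, where $\tau$ adds $m$ to all indices. Let $\Gamma_d$
and $\oG_d$ be the resulting multigraphs.

\begin{lemma}\label{lem:good}
  The multigraph $\Gamma_d$ has a $1$-factorization and a Hamiltonian cycle.
\end{lemma}
\begin{proof}
  By \eqref{eq:G}, each block $D$ lifts to two disjoint double covers, each of
  which occupies two sheets. In the first case of the definition of $(a,b,c)$,
  both are copies of $D^t$, and the two sheets differ by $(1,0)$. In the second
  case, both are copies of $D^t$, and the sheets differ by $(1,1)$. In the third
  case, they are $D^s$ and $D^{s+t}$, and the sheets differ by $(0,1)$. All other
  edges stay within their sheets.

  Use the coloring from the table in all four sheets. Each double cover of a block
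  is attached at $0$ and at $0'$ by $\omega$ edges, with the same $\omega$ colors at
  both vertices. In the $1$-factorization of Lemma~\ref{lem:block}, the $\omega$
  edges $00'$ lie in distinct factors. Naming the factors suitably, we extend the
  coloring to a proper $d$-edge-coloring of $\Gamma_d$.

  Call the sheet $(x,z)$ \textit{even} if $x+z=0$, and \textit{odd} otherwise. For
  all $i$, take the path $u_if_ig_ih_iv_i$ in both even sheets, and the path
  $v_ih_if_ig_iu_{i+1}$ in both odd sheets. In each double cover of a block, take
  the Hamiltonian path of Lemma~\ref{lem:block} and extend it to the two lifts of
  the root. Every lift of a root is an end of exactly two of these paths, so their
  union is a $2$-factor.

  Remove for a moment the two paths through the lifts of the block at $v_m$. Each
  remaining path through a block joins an even sheet to an odd one. Starting at
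  $v_m$ in an odd sheet, we therefore move to $u_{m+1}$, change to an even sheet,
  move to $v_{m+1}$, change to an odd sheet, and so on. After one round we stop at
  $v_m$ in an even sheet. The two starting points give two paths, and these
  exhaust what is left of the $2$-factor. The two removed paths join sheets which
  differ by $(1,1)$. So one of them joins the two starting points, and the other
  joins the two end points. Hence the $2$-factor is a single cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
  Write $k$ as a sum of numbers $d \in \{3,4,5\}$. Let $B$ be the edge-disjoint
  union of the corresponding multigraphs $B_d$ on their common vertex set, with the
  voltages above. We obtain $k$-regular multigraphs $\Gamma$ and $\oG$ of order
  $120m$. They are cospectral by Theorem~\ref{thm:switch}, and $\Gamma$ has a
  $1$-factorization and a Hamiltonian cycle by Lemma~\ref{lem:good}.

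  Let $S$ consist of the lifts of $u_1,\dots,u_m,v_1,\dots,v_{m-1}$ to the sheets
  $(0,0)$ and $(0,1)$ of $\oG$. By \eqref{eq:oG}, every vertex of $S$ is the root of
  a block with five vertices, and this block is a component of $\oG-S$. The
  triangles $f_ig_ih_i$ with $1 \leq i<m$ in these two sheets are components as
  well. So $\oG-S$ has at least $|S|+2m-2$ odd components, and every matching of
  $\oG$ misses at least $2m-2$ vertices.

  For $k=3$ the multigraph $B$ is simple, and we are done. For $k>3$ we use the
  replacement of Meredith \cite{Meredith}. Replace each vertex of $B$ by a copy of
  $K_{k,k-1}$, and attach its $k$ edges to distinct vertices of the larger class.
  As $\tau$ is an involution without fixed vertices, we can do this so that $\tau$
  remains an automorphism. Give all new edges voltage zero. The new $B$ is simple
  and $k$-regular, and Theorem~\ref{thm:switch} still applies. The new $\Gamma$ and
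  $\oG$ arise from the old ones by the same replacement, so they have order
  $120(2k-1)m$.

  The Hamiltonian cycle extends, because $K_{k,k-1}$ has a Hamiltonian path between
  any two vertices of its larger class. The $1$-factorization extends, as one sees
  by deleting a vertex from a properly $k$-edge-colored $K_{k,k}$. Finally, replace
  each vertex of $S$ by the larger class of its $K_{k,k-1}$. Deleting these $k|S|$
  vertices leaves $(k-1)|S|$ isolated vertices, and the earlier odd components with
  their orders multiplied by $2k-1$. These are at least $k|S|+2m-2$ odd components,
  so the bound on matchings is unchanged.
\end{proof}

If one only wants a cubic pair which differs in having a perfect matching, then
$48$ vertices suffice. Take four disjoint paths $P_1,\dots,P_4$ on three vertices,
and let $C_1,C_2,C_3$ be the sets of their first, middle, and last vertices. For
each $(C,j)$ in the list
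\[
  (C_1,2),\quad (C_1,3),\quad (C_3,4),\quad (C_3,2),\quad (C_2,2),
\]
add a white vertex adjacent to the vertices of $C$ on $P_1$ and $P_j$, and a black
vertex adjacent to the other two vertices of $C$. Make every black vertex the root
of a block with edges $E_0$. Join the first two white vertices to each other, and
the other three to a new vertex $o$. Matching the white vertices, in order, into
$P_2,P_3,P_4,P_1$ and to $o$, and the black vertices into their blocks, extends to
a perfect matching.

Now conjugate the adjacency matrix by the Godsil--McKay matrix, which is
$\frac12 J-I$ on each $C_i$ and the identity elsewhere. This preserves the four
paths, and replaces the two neighbors in $C_i$ of a white or black vertex by the
other two vertices of $C_i$. Afterwards, deleting the five black vertices leaves
the five blocks and $P_1$ as odd components, so there is no perfect matching.

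\section{Future Work}

Theorems~\ref{thm:ham} and~\ref{thm:universal} use different pairs of graphs. We
do not know whether the graph $\Gamma$ in Theorem~\ref{thm:universal} can always be
chosen to have a Hamiltonian cycle and a $1$-factorization as well.

Theorem~\ref{thm:ham} gives cubic graphs of order $n$ in which every matching
misses at least $n/60-2$ vertices, although a cospectral mate has a perfect
matching. We did not optimize the constant, and it would be interesting to know
its best value.

\end{document}
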